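# Heat content with doubly singular data: existence of the expansion, logarithms, and all coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the heat content of a compact manifold with boundary has a complete small-time expansion when both the initial temperature and the specific heat are singular at the boundary. This settles conjectures of van den Berg–Gilkey and van den Berg–Gilkey–Kang. We also treat the resonant exponents, determine all logarithmic terms, and give one formula for every boundary coefficient. The result covers Dirichlet, Robin, mixed and spectral boundary conditions. For the first three, the exponents may also vary along the boundary.

## 1. Introduction

Let $M$ be a compact Riemannian manifold of dimension $m$ with smooth boundary $Y$. Let $D=-(g^{ij}\nabla_i\nabla_j+E)$ be an operator of Laplace type on a complex vector bundle $V$, and let $\tilde D$ be its transpose on $V^*$. All pairings are bilinear. Let $r$ be a smooth function on $M$, positive in the interior and equal near $Y$ to the distance to $Y$. Put
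$$\phi=r^{-\alpha}f,\qquad \rho=r^{-\beta}h,\qquad f\in C^\infty(M;V),\quad h\in C^\infty(M;V^*),$$
$$\sigma=\alpha+\beta,\qquad z_j=\tfrac12(1+j-\sigma).$$
If $p_t$ is the heat kernel for a given boundary condition, the heat content is
$$Q(t)=\int_M\int_M\langle p_t(x,x')\phi(x'),\rho(x)\rangle\,dx'\,dx .$$

### Previous results

Van den Berg, Gilkey and Seeley [1, Theorems 1.4 and 1.5] proved a complete expansion when $\beta=0$ and computed three boundary coefficients. They allow $\operatorname{Re}\alpha<2$ for Dirichlet conditions and $\operatorname{Re}\alpha<1$ for Robin conditions. For doubly singular data, [2] gives upper bounds and treats the ball in $\mathbb R^3$.

For $\sigma\notin\mathbb Z$, a series $\sum c_nt^n+\sum C_jt^{z_j}$ with locally computable coefficients was conjectured in two papers:

- [3, Conjecture 1] concerns Dirichlet conditions with $\alpha,\beta<2$.
- [4, Conjectures 1.2 and 1.5] concern Dirichlet and Robin conditions with $\operatorname{Re}\alpha,\operatorname{Re}\beta<1$, and include holomorphy of the coefficients.

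Both papers compute $C_0,C_1,C_2$ assuming the conjectures. In addition, [3, Conjecture 2] predicts the leading logarithm when $\sigma=1$.

The closest existence theorem is in [5]. It treats heat flow out of a subdomain with *no boundary condition*, for $\operatorname{Re}\alpha,\operatorname{Re}\beta<1$, including logarithmic terms for real exponents. Boundary conditions are treated there for $-\partial_x^2$ on an interval. I know of no proof of the conjectures in the literature.

For smooth data, Savo [6] gave a recursion for the whole Dirichlet series. For spectral boundary conditions, [7] assumes a series without logarithms even for smooth data.

### What is new

1. Theorem 1 proves all four conjectures and contains [1, Theorem 1.4].
2. It needs no condition on $\sigma$. All logarithmic terms are explicit and independent of the boundary condition.
3. It gives every boundary coefficient, with the dependence on $(\alpha,\beta)$ in closed form. Section 7 works out one more coefficient than [1, 3, 4].
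4. It holds also for mixed and self-adjoint spectral boundary conditions.
5. Theorem 2 allows $\alpha$ and $\beta$ to be functions. Half-integer powers of $\log(1/t)$ can then occur.

### Method

We average the heat kernel over the level sets of $r$. This gives a one-dimensional heat equation with an operator-valued potential, which we solve to all orders.

Averaging over level sets is an idea of Savo [6]. The ansatz combines Hadamard's transport equations with reflected terms of error-function type, as in McAvity–Osborn [8]. Analytic continuation in the exponent is used as in [1].

## 2. Statement of results

### Boundary conditions

Let $\Pi_\pm$ be complementary pseudodifferential projections of order zero on $C^\infty(Y;V)$. Let $S=\Pi_+S\Pi_+$ be a pseudodifferential operator of order at most one. We impose
$$\Pi_-(u|_Y)=0,\qquad \Pi_+(\nabla_ru|_Y)+S(u|_Y)=0. \tag{1}$$
Let $D_B$ be $D$ on the $H^2$ sections satisfying (1). We assume the following well-posedness.

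**(W)** The operator $-D_B$ generates an analytic semigroup on $L^2$. The transpose of $D_B$ is the realization of $\tilde D$ for a condition of the form (1) with projections $\Pi_\pm^{\mathsf T}$. Both realizations have elliptic regularity: if $u$ is in the domain and $Du\in H^\ell$, then $u\in H^{\ell+2}$ and
$$\|u\|_{H^{\ell+2}}\le C_\ell\big(\|Du\|_{H^\ell}+\|u\|_{L^2}\big). \tag{2}$$

This is classical in the following cases.

- *Mixed conditions*, where $\Pi_\pm$ and $S$ are bundle endomorphisms [10, 11]. They include Dirichlet ($\Pi_+=0$) and Robin ($\Pi_-=0$) conditions.
- *Spectral conditions*, where $D_B=\mathsf P_{\rm APS}^*\mathsf P_{\rm APS}$ for an operator $\mathsf P$ of Dirac type between Hermitian bundles, with the Atiyah–Patodi–Singer condition $\Pi_-(u|_Y)=0$. Writing $\mathsf P=\mathsf c(\nabla_r+\mathsf A)$ along $Y$ gives (1) with $S=\Pi_+\mathsf A\Pi_+$. Here $D_B$ is self-adjoint and nonnegative, and (2) follows from the regularity of $\mathsf P_{\rm APS}$ and its adjoint [12].

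By (W), the semigroup and its transpose map $L^2$ into $C^\infty$, smoothly in $t>0$. Writing $e^{-tD_B}=(e^{-tD_B/2})^2$ shows that $p_t(x,x')$ is smooth on $(0,\infty)\times M\times M$. It satisfies (1) in $x$ and the transposed condition in $x'$.

### The range of exponents

The distributions $\omega_\alpha=s_+^{-\alpha}/\Gamma(1-\alpha)$ form an entire family:
$$\omega_\alpha(w)=\frac{(-1)^d}{\Gamma(1+d-\alpha)}\int_0^\infty s^{d-\alpha}w^{(d)}(s)\,ds\qquad(d\in\mathbb N_0,\ d>\operatorname{Re}\alpha-1). \tag{3}$$
In particular $\omega_1(w)=w(0)$. Since $p_t$ is smooth,
$$Q^*=\frac{Q}{\Gamma(1-\alpha)\Gamma(1-\beta)}$$
extends to an entire function of $(\alpha,\beta)$. By the boundary conditions on $p_t$, it vanishes at $\alpha=1$ if $\Pi_+(f|_Y)=0$. It vanishes at $\beta=1$ if $\Pi_+^{\mathsf T}(h|_Y)=0$.

Let $\mathcal O\subset\mathbb C^2$ be the set where neither exponent is a positive integer, except that we allow $\alpha=1$ if $\Pi_+(f|_Y)=0$, and $\beta=1$ if $\Pi_+^{\mathsf T}(h|_Y)=0$. Then $Q(t)$ is holomorphic on $\mathcal O$.

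It is given by the original, absolutely convergent integral when $\operatorname{Re}\alpha,\operatorname{Re}\beta<1$. For mixed conditions, each bound improves from $1$ to $2$ under the corresponding vanishing condition. Thus for Dirichlet conditions $\mathcal O$ contains the whole range $\operatorname{Re}\alpha,\operatorname{Re}\beta<2$.

### The recursion

For small $\varepsilon$, identify $\{r\le3\varepsilon\}$ with $[0,3\varepsilon]\times Y$ by normal geodesics. Trivialize $V$ and $V^*$ along them by parallel transport. Write $dx=\Theta(r,y)\,dr\,dy$ and $\hat u=\Theta^{1/2}u$. Then $\widehat{Du}=\mathcal H\hat u$, where
$$\mathcal H=-\partial_r^2+A(r),\qquad A(r)=\Theta^{1/2}(\Delta_r-E)\Theta^{-1/2}+\Theta^{-1/2}(\partial_r^2\Theta^{1/2}).$$
Here $\Delta_r=-\operatorname{tr}\nabla^2$ is the connection Laplacian of the level set.

Let $L_{ab}$ be the second fundamental form, so that $\partial_r\Theta|_Y=-L_{aa}$. Put
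$$T=S+\tfrac12\Pi_+L_{aa}\Pi_+,\qquad X=\Pi_+-\Pi_- .$$
Condition (1) becomes $\Pi_-\hat u=0$ and $(\Pi_+\partial_r+T)\hat u=0$ at $r=0$.

We define operators on $C^\infty(Y;V)$ depending smoothly on $(r,s)\in[0,3\varepsilon]^2$. The operator $\mathcal H$ always acts in $r$ and on the left. Set $u_0=1$, $b_0=X$, and
$$u_n(r,s)=-\int_0^1\tau^{n-1}(\mathcal Hu_{n-1})(s+\tau(r-s),s)\,d\tau, \tag{4}$$
$$a_k(r,s)=\sum_{k/2\le n\le k}\kappa_{nk}(s-r)^{2n-k}u_n(r,s),\qquad \kappa_{nk}=\frac{k!}{2^k(k-n)!\,(2n-k)!}, \tag{5}$$
$$b_k(r,s)=\big[Xa_k+(\Pi_+\partial_r+T)(a_{k-1}+b_{k-1})\big](0,s)-\tfrac12\int_0^r(\mathcal Hb_{k-1})(r',s)\,dr' . \tag{6}$$
These operators do not depend on $\alpha$ or $\beta$. For mixed conditions they are differential operators.

Write $\langle\cdot,\cdot\rangle_Y$ for the pairing integrated over $Y$. Let $[a_k]_{\mu\nu}$ be the coefficient of $s^\mu r^\nu$ in the Taylor series at $(0,0)$ of $\langle a_k(r,s)\hat f(s),\hat h(r)\rangle_Y$. Define $[b_k]_{\mu\nu}$ in the same way, and set
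$$\begin{aligned}q_j(\alpha,\beta)=\frac1{2\pi}\sum_{k+\mu+\nu=j}&\Gamma(1+\mu-\alpha)\,\Gamma(1+\nu-\beta)\\ &\times\Big([a_k]_{\mu\nu}\cos\tfrac\pi2(k+\mu-\nu+\beta-\alpha)-[b_k]_{\mu\nu}\cos\tfrac\pi2(j-\sigma)\Big).\end{aligned} \tag{7}$$

Near $r=0$, the function $\int_Y\langle\phi,\tilde D^n\rho\rangle\Theta\,dy$ is $r^{-\sigma-2n}$ times a smooth function. Let $R_n$ be the coefficient of $r^{-1}$ in its expansion. Thus $R_n=0$ unless $\sigma\in\mathbb Z$.

Let $I_n$ be the Hadamard finite part of $\int_M\langle\phi,\tilde D^n\rho\rangle\,dx$. This is the constant term in the expansion of the integral over $\{r>\delta\}$ in powers of $\delta$ and $\log\delta$.

### The theorems

**Theorem 1.** *Assume (W). The functions $q_j$ extend holomorphically to $\mathcal O$. For every $(\alpha,\beta)\in\mathcal O$, as $t\downarrow0$,*
$$Q(t)\sim\sum_{n=0}^\infty\frac{(-t)^n}{n!}\Big(I_n-\tfrac12R_n\log t\Big)+\sum_{j=0}^\infty C_j\,t^{(1+j-\alpha-\beta)/2}. \tag{8}$$
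*If $z_j\notin\mathbb N_0$, then $C_j=\Gamma(-z_j)\,q_j(\alpha,\beta)$. If $z_j\in\mathbb N_0$, then $C_j$ is the constant term of the Laurent series of $\Gamma(-z_j+\zeta/2)\,q_j(\alpha+\zeta,\beta)$ at $\zeta=0$.*

For mixed conditions, $[a_k]_{\mu\nu}$ and $[b_k]_{\mu\nu}$ are integrals of local invariants independent of the exponents. So the case $\sigma\notin\mathbb Z$ proves [3, Conjecture 1] and [4, Conjectures 1.2 and 1.5]. The case $\sigma=1$ proves [3, Conjecture 2]; see (19).

For smooth data all $R_n$ vanish. This gives the series assumed in [7], for the self-adjoint spectral conditions above.

To state the second theorem, put
$$\Phi_z(t)=\int_1^\infty e^{-t\lambda}\lambda^{-1-z}\,d\lambda=\Gamma(-z)t^z+\sum_{n=0}^\infty\frac{(-t)^n}{n!\,(z-n)}. \tag{9}$$
The integral is entire in $z$. The second equality follows for $\operatorname{Re}z<0$ from $\int_1^\infty=\int_0^\infty-\int_0^1$, and in general by continuation. At $z=n$ the two poles cancel and produce a term $t^n\log t$.

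**Theorem 2.** *Let the boundary condition be mixed, and let $\alpha,\beta\in C^\infty(M;\mathbb C)$. Assume that $\operatorname{Re}\alpha<1$, or that $\operatorname{Re}\alpha<2$ and $\Pi_+(f|_Y)=0$. Assume the corresponding condition for $\beta$ and $h$.*

*Then there are locally computable functions $q_{jd}\in C^\infty(Y)$, finitely many for each $j$, such that for every $\Lambda\in\mathbb N$ and all large $J$,*
$$Q(t)=\sum_{j<J}\sum_{d}\int_Yq_{jd}(y)\,\partial_z^d\Phi_z(t)\big|_{z=z_j(y)}\,dy+(\text{a polynomial in }t)+O(t^\Lambda).$$
*For $j=0$ only $d=0$ occurs, and*
$$q_{00}=\tfrac1\pi\Gamma(1-\alpha)\Gamma(1-\beta)\Big\langle\big(\cos\tfrac{\pi\alpha}2\cos\tfrac{\pi\beta}2\,\Pi_-+\sin\tfrac{\pi\alpha}2\sin\tfrac{\pi\beta}2\,\Pi_+\big)f,h\Big\rangle .$$

## 3. The heat kernel averaged over level sets

For $x\in\mathbb R$ let
$$G_0(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t},\qquad G_{k+1}(x,t)=\int_x^\infty G_k(x',t)\,dx',$$
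and let $G_{-k}=(-\partial_x)^kG_0$. For all $k\in\mathbb Z$,
$$\partial_xG_k=-G_{k-1},\qquad\partial_tG_k=G_{k-2},\qquad |G_k(x,t)|\le C\,t^{(k-1)/2}e^{-x^2/8t}\quad(x\ge0), \tag{10}$$
with $C$ depending on $k$.

Since $G_k(\lambda x,\lambda^2t)=\lambda^{k-1}G_k(x,t)$ for $\lambda>0$, Euler's identity for $G_{k+2}$ gives
$$2tG_k=xG_{k+1}+(k+1)G_{k+2}.$$
The numbers in (5), extended by zero, satisfy $2\kappa_{n+1,k}=\kappa_{n,k-1}+(k-1)\kappa_{n,k-2}$. By induction,
$$t^nG_0(x,t)=\sum_{k=n}^{2n}\kappa_{nk}\,x^{2n-k}G_k(x,t)\qquad(x\in\mathbb R). \tag{11}$$

Define
$$K_N(r,s,t)=G_0(s-r,t)\sum_{n\le N}t^nu_n(r,s)+\sum_{k\le N}G_k(s+r,t)\,b_k(r,s).$$
By (11), there are smooth operator families $a_k^N$ such that
$$K_N=\sum_{k\le N}\big[G_k(s-r,t)a_k+G_k(s+r,t)b_k\big]+\sum_{N<k\le2N}G_k(s-r,t)a_k^N. \tag{12}$$

For $0\le s\le\varepsilon$ put
$$P(x,s,t)=\int_Yp_t\big(x,(s,y')\big)f(s,y')\,\Theta(s,y')\,dy'.$$
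This is the heat flow of $f$ times the surface measure on $\{r=s\}$.

**Proposition 3.** *For all $\ell,\Lambda$ and all sufficiently large $N$,*
$$\big\|\hat P(r,s,t)-K_N(r,s,t)\hat f(s)\big\|_{C^\ell([0,\varepsilon]^2\times Y)}=O(t^\Lambda)\qquad(0<t\le1),$$
*uniformly for $f$ in bounded subsets of $C^\infty$.*

*Proof.* Call a function depending on $N$ *negligible* if, for all $\ell,\Lambda$ and all large $N$, its derivatives of order at most $\ell$ are $O(t^\Lambda)$. Derivatives are taken in all variables, including $t$. Every bound below involves only finitely many derivatives of $f$, which gives the uniformity.

*Step 1: the equation.* Direct differentiation gives
$$(\partial_t+\mathcal H)\big(t^nG_0(s-r,t)u\big)=G_0(s-r,t)\big[t^{n-1}(n+(r-s)\partial_r)u+t^n\mathcal Hu\big],$$
$$(\partial_t+\mathcal H)\big(G_k(s+r,t)b\big)=2G_{k-1}(s+r,t)\,\partial_rb+G_k(s+r,t)\,\mathcal Hb .$$
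By (4) and (6),
$$(n+(r-s)\partial_r)u_n=-\mathcal Hu_{n-1},\qquad 2\partial_rb_k=-\mathcal Hb_{k-1}.$$
Also $u_0$ and $b_0$ are constant. The sums therefore telescope:
$$(\partial_t+\mathcal H)K_N=t^NG_0(s-r,t)\,\mathcal Hu_N+G_N(s+r,t)\,\mathcal Hb_N .$$
Applied to $\hat f(s)$, this is negligible by (10) and the evenness of $G_0$.

*Step 2: the boundary condition.* Put $a_{-1}=b_{-1}=0$. At $r=0$, (6) gives
$$\Pi_-(a_k+b_k)=0,\qquad \Pi_+(a_k-b_k)+(\Pi_+\partial_r+T)(a_{k-1}+b_{k-1})=0 .$$
For $k\le N$, these expressions are the coefficients of $G_k(s,t)$ in $\Pi_-K_N$ and of $G_{k-1}(s,t)$ in $(\Pi_+\partial_r+T)K_N$, as computed from (12). Hence
$$e_0=\Pi_-K_N\hat f(s)\big|_{r=0},\qquad e_1=(\Pi_+\partial_r+T)K_N\hat f(s)\big|_{r=0}$$
are finite sums of smooth functions of $(s,y)$ times $G_k(s,t)$ with $k\ge N$. They are negligible.

Choose a smooth $\chi(r)$ equal to $1$ on $[0,2\varepsilon]$ and supported in $[0,3\varepsilon)$. Define a section $U$ on $M$ by
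$$\hat U=\chi(r)\big(K_N\hat f(s)-e_0-re_1\big).$$
Since $\Pi_-e_0=e_0$, $Te_0=0$ and $\Pi_+e_1=e_1$, the section $U$ satisfies (1) exactly. Moreover $Z=(\partial_t+D)U$ is negligible, because $r-s\ge\varepsilon$ on the support of $\chi'$.

*Step 3: Duhamel's formula.* Fix $s>0$. As $\delta\downarrow0$, the sections $U(\cdot,s,\delta)$ are bounded in $L^1$. They converge weakly to $f$ times the surface measure on $\{r=s\}$. Indeed, the term $G_0u_0$ gives this limit, and every other term tends to zero in $L^1$.

Apply Duhamel's formula on $[\delta,t]$ and let $\delta\downarrow0$. By continuity of the heat kernel,
$$w:=U-P=\int_0^te^{-\tau D_B}Z(\cdot,s,t-\tau)\,d\tau .$$
By continuity in $s$, this also holds at $s=0$.

As $Z$ is negligible, for large $N$ we may differentiate under the integral, and no endpoint terms arise. Thus any prescribed finite set of derivatives $w_{ij}=\partial_t^i\partial_s^jw$ is $O(t^\Lambda)$ in $L^2$, uniformly in $s$.

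*Step 4: derivatives in $x$.* For $t>0$, each $w_{ij}$ is smooth and satisfies (1). Also $Dw_{ij}=\partial_t^i\partial_s^jZ-w_{i+1,j}$. By (2),
$$\|w_{ij}\|_{H^{2l+2}}\le C\big(\|\partial_t^i\partial_s^jZ\|_{H^{2l}}+\|w_{i+1,j}\|_{H^{2l}}+\|w_{ij}\|_{L^2}\big).$$
Induction on $l$ and Sobolev embedding show that $w$ is negligible. Since $e_0$ and $e_1$ are negligible too, the proposition follows. ∎

## 4. An expansion uniform in the exponents

Fix a bounded open polydisc $\Omega\subset\mathbb C^2$ and positive integers $\Lambda,J$ with $\operatorname{Re}z_J>\Lambda$ on $\overline\Omega$. Call a function of $(\alpha,\beta,t)$, holomorphic on $\Omega$, *regular* if it equals
$$\sum_{n<\Lambda}\gamma_n(\alpha,\beta)\,t^n+O(t^\Lambda)\qquad(0<t\le1)$$
with holomorphic $\gamma_n$ and a remainder that is locally uniform in $(\alpha,\beta)$.

If the function also depends on smooth data, we require in addition that the $\gamma_n$ be jointly continuous in the exponents and the data, and that the remainder be uniform on bounded sets of data. We write $(x)_\mu=\Gamma(x+\mu)/\Gamma(x)$.

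**Lemma 4.** *Let $F\in C^\infty([0,\infty)^2)$ be supported in $[0,\varepsilon]^2$, with Taylor series $\sum F_{\mu\nu}s^\mu r^\nu$. Let $k\ge0$ and $\eta=\pm1$. Then*
$$\big(\omega_\alpha(s)\otimes\omega_\beta(r)\big)\big(F\,G_k(s+\eta r,t)\big)$$
*differs by a regular function from*
$$\frac1{2\pi}\sum_{k+\mu+\nu<J}F_{\mu\nu}\,(1-\alpha)_\mu(1-\beta)_\nu\cos\tfrac\pi2\big(k+1+\mu-\alpha+\eta(1+\nu-\beta)\big)\,\Phi_{z_{k+\mu+\nu}}(t),$$
*where the sum is over $\mu,\nu\ge0$.*

*Proof.* Let $\mathcal C$ be the real line with $[-1,1]$ replaced by the lower unit semicircle. Then
$$G_k(x,t)=\frac1{2\pi}\int_{\mathcal C}e^{-t\xi^2-ix\xi}(i\xi)^{-k}\,d\xi .$$
This is clear for $k=0$. It follows for all $k$ because the right side satisfies $\partial_xG_k=-G_{k-1}$ and tends to zero as $x\to+\infty$.

The semicircle contributes an entire function of $(\alpha,\beta,t)$, which is regular. The rest is
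$$\frac1{2\pi}\int_{|\xi|\ge1}e^{-t\xi^2}\Psi(\xi)\,d\xi,\qquad \Psi(\xi)=(i\xi)^{-k}(\omega_\alpha\otimes\omega_\beta)\big(Fe^{-i\xi(s+\eta r)}\big). \tag{13}$$

We use Erdélyi's endpoint expansion [9]. If $w$ is smooth on $[0,\infty)$ and supported in $[0,\varepsilon]$, with Taylor coefficients $w_\mu$, then for $|\xi|\ge1$ and $l\ge0$,
$$\omega_\alpha(we^{-i\xi s})=\sum_{\mu<l}w_\mu(1-\alpha)_\mu(i\xi)^{\alpha-1-\mu}+O\big(|\xi|^{\operatorname{Re}\alpha-1-l}\big). \tag{14}$$
Powers are principal. For $\alpha$ in a compact set, the constant is bounded by a multiple of a fixed $C^{l'}$ norm of $w$.

To see (14) with this uniformity, write $w=e^{-s}w^\sharp+w^\flat$, where $w^\sharp$ is a Taylor polynomial of $e^sw$ of high degree. For the first part, use
$$\omega_\alpha\big(s^\mu e^{-(1+i\xi)s}\big)=(1-\alpha)_\mu(1+i\xi)^{\alpha-1-\mu}$$
and the binomial expansion. For the second, integrate by parts: $s^{-\alpha}w^\flat$, extended by zero, has as many integrable derivatives as we wish.

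Apply (14) in $s$ to $F$ and to its $r$-derivatives. Then apply it in $r$ to each term, and with $l=0$ to the remainder. This gives
$$\Psi(\xi)=\sum_{k+\mu+\nu<J}F_{\mu\nu}(1-\alpha)_\mu(1-\beta)_\nu(i\xi)^{\alpha-1-\mu-k}(i\eta\xi)^{\beta-1-\nu}+O\big(|\xi|^{-1-2\operatorname{Re}z_J}\big).$$
The remainder is holomorphic in the exponents. Since $\operatorname{Re}z_J>\Lambda$, its contribution to (13) has $\Lambda$ bounded continuous derivatives on $t\ge0$. By Taylor's formula this contribution is regular.

In each main term, add the contributions of $\xi$ and $-\xi$. This produces twice the stated cosine. Finally, $2\int_1^\infty e^{-t\xi^2}\xi^{-1-2z}d\xi=\Phi_z(t)$. ∎

**Proposition 5.** *The $q_j$ extend holomorphically to $\mathcal O$, and*
$$Q(t)-\sum_{j<J}q_j\,\Phi_{z_j}(t)$$
*is regular on $\Omega\cap\mathcal O$. If $\mathcal O$ allows $\alpha=1$ or $\beta=1$, uniformity refers to data satisfying the corresponding vanishing condition.*

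*Proof.* Put $q_j^*=q_j/(\Gamma(1-\alpha)\Gamma(1-\beta))$, which is entire by (7). We first show that
$$Q^*(t)=\sum_{j<J}q_j^*\,\Phi_{z_j}(t)+\sum_{n<\Lambda}\gamma_n^*t^n+O(t^\Lambda), \tag{15}$$
where the last two terms form a regular function on all of $\Omega$.

Suppose $f$ vanishes near $Y$. Then $q_j^*=0$, and $\phi$ lies in the domain of every power of $D_B$. By (2), the map $t\mapsto e^{-tD_B}\phi$ is smooth from $[0,1]$ to $C^\infty(M;V)$, with derivatives $e^{-tD_B}(-D)^n\phi$. Taylor's formula and (3) give (15). If $h$ vanishes near $Y$, use the transposed semigroup in the same way.

By bilinearity and a fixed cutoff, we may now assume that $f$ and $h$ are supported in $\{r<\varepsilon\}$. Then
$$Q^*(t)=\big(\omega_\alpha(s)\otimes\omega_\beta(r)\big)\,\langle\hat P(r,s,t),\hat h(r)\rangle_Y .$$
By (3), these distributions are uniformly bounded on $C^\ell$ for some $\ell$, for $(\alpha,\beta)\in\Omega$. Proposition 3, with $N\ge J$ large, lets us replace $\hat P$ by $K_N\hat f$ at a cost of $O(t^\Lambda)$.

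Apply Lemma 4 to each term of (12). Terms with $k\ge J$ are regular. For $\eta=-1$ the cosine is $\cos\frac\pi2(k+\mu-\nu+\beta-\alpha)$. For $\eta=1$ it is $-\cos\frac\pi2(j-\sigma)$, where $j=k+\mu+\nu$. Comparing with (7) gives (15).

Multiplying by $\Gamma(1-\alpha)\Gamma(1-\beta)$ proves the proposition away from $\alpha=1$ and $\beta=1$.

Suppose $\Pi_+(f|_Y)=0$, so that $Q^*=0$ at $\alpha=1$. For $\alpha=1$ and $\beta\notin\mathbb Z$, no $z_j$ is an integer. Since $\Omega$ and $\Lambda$ are arbitrary in (15), formula (9) and uniqueness of asymptotic expansions give $q_j^*(1,\beta)=0$ for all $j$. By continuity this holds for all $\beta$.

It then follows from (15) that the $\gamma_n^*$ and the remainder also vanish at $\alpha=1$. Division by $\alpha-1$ therefore preserves holomorphy. By Cauchy's formula it also preserves the continuity and the locally uniform bounds. The same argument applies at $\beta=1$. ∎

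## 5. Proof of Theorem 1

**The case $\sigma\notin\mathbb Z$.** Proposition 5 and (9) give
$$Q(t)\sim\sum_nc_nt^n+\sum_j\Gamma(-z_j)q_j\,t^{z_j},\qquad c_n=\gamma_n+\frac{(-1)^n}{n!}\sum_{j<J}\frac{q_j}{z_j-n}\quad(n<\Lambda). \tag{16}$$
By uniqueness of expansions, $c_n$ does not depend on $\Omega$, $\Lambda$ or $J$. It is therefore holomorphic on the connected set $\mathcal O\setminus\{\sigma\in\mathbb Z\}$.

The function $I_n$ is holomorphic there too. To see this, subtract finitely many terms of the expansion of its integrand in $r$, and use
$$\operatorname{f.p.}\int_0^\varepsilon r^{w-1}dr=\begin{cases}\varepsilon^w/w,&w\ne0,\\ \log\varepsilon,&w=0.\end{cases} \tag{17}$$

Now take $\operatorname{Re}\alpha$ and $\operatorname{Re}\beta$ very negative. Then $\operatorname{Re}z_0>n+1$, we have $\phi\in L^2$, and $\rho$ lies in the domain of the $(n+1)$st power of the transpose of $D_B$. Taylor's formula for the transposed semigroup gives $c_n=(-1)^nI_n/n!$. By analytic continuation this holds on all of $\mathcal O\setminus\{\sigma\in\mathbb Z\}$, which proves (8) there.

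**The case $\sigma\in\mathbb Z$.** Proposition 5 holds at $(\alpha,\beta)$ itself, so (9) already gives a complete expansion. To identify its terms, replace $\alpha$ by $\alpha+\zeta$. This multiplies $\phi$ by $r^{-\zeta}$ and replaces $z_j$ by $z_j-\zeta/2$. By the first case and (17),
$$c_n(\alpha+\zeta,\beta)=\frac{(-1)^n}{n!}\Big(-\frac{R_n}\zeta+I_n+O(\zeta)\Big). \tag{18}$$

Suppose $z_j=n\in\mathbb N_0$. By (9) and (16), the sum
$$c_n(\alpha+\zeta,\beta)\,t^n+\Gamma(-n+\zeta/2)\,q_j(\alpha+\zeta,\beta)\,t^{n-\zeta/2}$$
is holomorphic at $\zeta=0$. Its value there is the part of the expansion of $Q$ involving $t^n$ and $t^n\log t$. Holomorphy and (18) force
$$\Gamma(-n+\zeta/2)\,q_j(\alpha+\zeta,\beta)=\frac{(-1)^n}{n!}\frac{R_n}\zeta+C_j+O(\zeta).$$
The value at $\zeta=0$ is thus
$$\frac{(-t)^n}{n!}\Big(I_n-\tfrac12R_n\log t\Big)+C_jt^n .$$

All other terms of (16) are separately holomorphic at $\zeta=0$. If $n$ is not one of the $z_j$, then $-\sigma-2n>-1$, so $R_n=0$ and (18) gives the coefficient of $t^n$. If $z_j\notin\mathbb N_0$, the coefficient of $t^{z_j}$ is $\Gamma(-z_j)q_j$. This proves (8). ∎

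By Cauchy's estimates, Proposition 5 can be differentiated in $\alpha$ and $\beta$. So complete expansions also exist when both data contain powers of $\log r$.

## 6. Proof of Theorem 2

Choose positively oriented rectangles enclosing the ranges of $\alpha$ and of $\beta$, inside the half-planes allowed by the hypotheses. For $\alpha'$ and $\beta'$ on these contours, put
$$f_{\alpha'}=\frac f{\alpha'-\alpha},\qquad h_{\beta'}=\frac h{\beta'-\beta}.$$
These are bounded continuous families of smooth sections. Since $\Pi_+$ acts pointwise, they satisfy the same vanishing conditions as $f$ and $h$.

Let $Q_{\alpha',\beta'}$ be the heat content of $r^{-\alpha'}f_{\alpha'}$ and $r^{-\beta'}h_{\beta'}$. The integrals converge absolutely, so Cauchy's formula and Fubini's theorem give
$$Q(t)=\frac1{(2\pi i)^2}\oint\!\!\oint Q_{\alpha',\beta'}(t)\,d\alpha'\,d\beta'.$$
Insert Proposition 5. The regular part integrates to a polynomial plus $O(t^\Lambda)$.

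It remains to integrate $q_j\Phi_{z_j}$. Let $\hat f_\mu$ and $\hat h_\nu$ denote Taylor coefficients in $r$. By (7),
$$q_j=\sum_{\mu+\nu\le j}\langle\mathsf q_{j\mu\nu}(\alpha',\beta')\hat f_\mu,\hat h_\nu\rangle_Y,$$
where the $\mathsf q_{j\mu\nu}$ are differential operators on $Y$, meromorphic in the exponents.

If $\Pi_+(f|_Y)=0$, replace $\mathsf q_{j0\nu}$ by $\mathsf q_{j0\nu}\Pi_-$. If $\Pi_+^{\mathsf T}(h|_Y)=0$, replace $\mathsf q_{j\mu0}$ by $\Pi_-\mathsf q_{j\mu0}$. Apart from these constraints, the Taylor coefficients can be prescribed freely. The holomorphy of $q_j$ for all such data therefore shows that these operators are holomorphic on $\mathcal O$.

Now substitute $f_{\alpha'}$ and $h_{\beta'}$. The integrand over $Y$ becomes a finite sum of terms
$$\theta(\alpha',\beta',y)\,(\alpha'-\alpha(y))^{-1-k}(\beta'-\beta(y))^{-1-l},$$
with $\theta$ holomorphic in $(\alpha',\beta')$ and smooth in $y$. Multiply by $\Phi_{(1+j-\alpha'-\beta')/2}(t)$ and apply Cauchy's formula for derivatives. This gives the stated form.

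For $j=0$ only $k=l=0$ occurs, and (7) with $a_0=1$, $b_0=X$ gives $q_{00}$. ∎

## 7. Explicit coefficients

Put $A_0=A(0)$, $A_1=A'(0)$ and $\mathcal A(r)=\int_0^rA$. Let $O_d$ denote terms vanishing to order $d$ at $r=s=0$. The recursion (4)–(6) gives
$$a_0=1,\qquad a_1=\tfrac12\big(\mathcal A(r)-\mathcal A(s)\big),\qquad a_2=-\tfrac12A_0-\tfrac14(r+s)A_1+O_2,\qquad a_3=O_1,$$
and
$$\begin{aligned}
b_0&=X,\qquad b_1=2T-\tfrac12X\mathcal A(s)-\tfrac12\mathcal A(r)X,\\
b_2&=2T^2+\tfrac12A_0-\Pi_+A_0\Pi_+-r\big(\tfrac14A_1X+A_0T\big)-s\big(\tfrac14XA_1+TA_0\big)+O_2,\\
b_3&=2T^3-TA_0\Pi_+-\Pi_+A_0T-\tfrac12\Pi_+A_1\Pi_++O_1 .
\end{aligned}$$
With (7), these determine $C_0,\dots,C_3$ for every boundary condition considered here. The geometry enters through $\Theta$ and $A$. For instance,
$$\Theta^{1/2}=1-\tfrac12L_{aa}r+\tfrac12vr^2+O(r^3),\qquad A_0=\Delta_0-E+v,$$
$$v=\tfrac14L_{aa}L_{bb}-\tfrac12L_{ab}L_{ab}-\tfrac12\operatorname{Ric}(\partial_r,\partial_r).$$

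**Dirichlet conditions.** Here $X=-1$ and $T=0$. Put
$$\begin{aligned}c(\alpha,\beta)&=\tfrac1\pi\Gamma\big(\tfrac{\sigma-1}2\big)\Gamma(1-\alpha)\Gamma(1-\beta)\cos\tfrac{\pi\alpha}2\cos\tfrac{\pi\beta}2\\ &=2^{-\sigma}\,\Gamma\big(\tfrac{\sigma-1}2\big)\frac{\Gamma(1-\frac\alpha2)\,\Gamma(1-\frac\beta2)}{\Gamma(\frac{1+\alpha}2)\,\Gamma(\frac{1+\beta}2)},\end{aligned}$$
and $c_{\mu\nu}=c(\alpha-\mu,\beta-\nu)$. For $\sigma\notin\mathbb Z$ and $0\le j\le3$, substitution in (7) gives
$$\begin{aligned}C_j={}&\sum_{\mu+\nu=j}c_{\mu\nu}\langle\hat f_\mu,\hat h_\nu\rangle_Y-\sum_{\mu+\nu=j-2}c_{\mu\nu}\langle A_0\hat f_\mu,\hat h_\nu\rangle_Y\\ &-\delta_{j3}\,\frac{(3-\alpha)c_{10}+(3-\beta)c_{01}}{2(4-\sigma)}\,\langle A_1\hat f_0,\hat h_0\rangle_Y .\end{aligned}$$
For $j\le2$ these are the Dirichlet formulas stated conditionally in [4], following [3]. At $\beta=0$ they give [1, Theorem 1.5(1)]. The coefficient $C_3$ is not in those papers.

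**The critical line $\sigma=1$.** Take scalar data with $f=h=1$ on $Y$, Dirichlet conditions, and $\alpha,\beta<2$. Then $R_0=\operatorname{vol}(Y)$. Expanding $c(\alpha+\zeta,\beta)$ at $\zeta=0$ gives
$$Q(t)=\operatorname{vol}(Y)\Big[\tfrac12\log\tfrac1t-\tfrac\gamma2-\log2-\tfrac12\psi\big(1-\tfrac\alpha2\big)-\tfrac12\psi\big(1-\tfrac\beta2\big)\Big]+I_0+O(t^{1/2}), \tag{19}$$
where $\psi=\Gamma'/\Gamma$ and $\gamma$ is Euler's constant.

This proves and sharpens [3, Conjecture 2]. The arXiv version prints $\log t$ in that conjecture; the intended $\log(1/t)$ appears in its theorem for the interval. At $(\alpha,\beta)=(1,0)$ the constant in brackets is $\gamma/2$, as in [1, Theorem 1.5(2)].

**Variable exponents.** Take the scalar Dirichlet Laplacian, $f=h=1$, and real functions $\alpha,\beta<2$. Suppose $\sigma|_Y$ attains its maximum $\sigma_*>1$ at a single nondegenerate point $y_*$. Then $\alpha(y_*),\beta(y_*)\in(-1,2)$, so $c_*=c(\alpha(y_*),\beta(y_*))>0$.

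By the integral in (9), the terms of Theorem 2 with $j\ge1$ are $O(t^{(1-\sigma_*)/2+\delta})$ for some $\delta>0$. So is the part of the term $j=0$ away from $y_*$. Near $y_*$ we have $\Phi_{z_0}=\Gamma(-z_0)t^{z_0}+O(1)$. Laplace's method therefore gives
$$Q(t)=\frac{c_*+o(1)}{|\det\operatorname{Hess}_Y\sigma(y_*)|^{1/2}}\left(\frac{4\pi}{\log(1/t)}\right)^{(m-1)/2}t^{(1-\sigma_*)/2}.$$

## References

Theorem and conjecture numbers refer to the arXiv versions.

1. M. van den Berg, P. Gilkey, R. Seeley, *Heat content asymptotics with singular initial temperature distributions*, J. Funct. Anal. 254 (2008), 3093–3122; arXiv:0803.0675.
2. M. van den Berg, P. Gilkey, A. Grigor'yan, K. Kirsten, *Hardy inequality and heat semigroup estimates for Riemannian manifolds with singular data*, arXiv:1011.1726.
3. M. van den Berg, P. Gilkey, *Heat content asymptotics with singular data*, arXiv:1201.4350.
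4. M. van den Berg, P. Gilkey, H. Kang, *Neumann heat content asymptotics with singular initial temperature and singular specific heat*, arXiv:1212.1400.
5. M. van den Berg, P. Gilkey, *Heat content with singular initial temperature and singular specific heat*, arXiv:1401.6373.
6. A. Savo, *Uniform estimates and the whole asymptotic series of the heat content on manifolds*, Geom. Dedicata 73 (1998), 181–214.
7. P. Gilkey, K. Kirsten, J. H. Park, *Heat content asymptotics for spectral boundary conditions*, arXiv:math-ph/0209012.
8. D. M. McAvity, H. Osborn, *A DeWitt expansion of the heat kernel for manifolds with a boundary*, Class. Quantum Grav. 8 (1991), 603–638.
9. A. Erdélyi, *Asymptotic Expansions*, Dover, 1956.
10. P. Gilkey, *Asymptotic Formulae in Spectral Geometry*, Chapman & Hall/CRC, 2004.
11. G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.
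12. C. Bär, W. Ballmann, *Boundary value problems for elliptic differential operators of first order*, Surveys in Differential Geometry 17 (2012), 1–78.
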